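\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\E}{E}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\taumix}{\tau_{\rm mix}}

\title{A Short Proof of Optimal Mixing for the\\ Critical Mean-field Chayes-Machta Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Chayes-Machta dynamics is a non-local Markov chain for sampling from the
random-cluster model. Blanca, Sinclair and Zhang proved that on the complete
graph with $n$ vertices, at the critical point and with cluster weight
$q\in(1,2)$, it mixes in $O(\log n\cdot\log\log n)$ steps. We give a short,
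self-contained proof of the stronger bound $O(\log n)$, which they conjectured
and which matches the known lower bound. The main observation is that the law
of the inactive part of a critical random graph barely depends on the number of
vertices of that graph. Two copies of the dynamics can therefore be coupled
without making them activate equally many vertices at each step. The proof
needs no local limit theorem, no random walk coupling and no estimate on the
number of components of a given size.
\end{abstract}

\section{Introduction}

The \emph{random-cluster model}~\cite{FK,Grimmett} on a finite graph $(V,E)$
has two parameters, an edge probability $p\in(0,1)$ and a cluster weight $q>0$.
It gives each \emph{configuration} $X\subseteq E$, which we identify with the
graph $(V,X)$, the probability
\[
\mu(X)\;\propto\;p^{e(X)}(1-p)^{|E|-e(X)}q^{c(X)},
\]
where $e(X)$ and $c(X)$ count the edges and the connected components of $X$.
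The case $q=1$ is bond percolation, and integer values $q\ge2$ correspond to the
ferromagnetic Ising and Potts models.

The \emph{Chayes-Machta (CM) dynamics}~\cite{CM} extends the Swendsen-Wang
algorithm~\cite{SW} to all real $q>1$. It is reversible with respect to $\mu$,
and each of its steps has two sub-steps:
\begin{enumerate}[(i)]
\setlength{\itemsep}{0pt}
\item \emph{activation:} every component is declared active with probability
$1/q$, independently of the others;
\item \emph{percolation:} every edge of $E$ with two active endpoints is
resampled independently, and is present afterwards with probability $p$.
\end{enumerate}

We consider the \emph{mean-field} model, in which $(V,E)$ is the complete graph
on $n$ vertices and $p=\zeta/n$. For $q\le2$ a giant component emerges at the
critical value $\zeta=q$~\cite{BGJ}. For $q\in(1,2]$ and $\zeta\ne q$, Blanca
and Sinclair~\cite{BS} showed that the mixing time of the CM dynamics is
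$\Theta(\log n)$. For $q>2$ the dynamics is exponentially slow in a window
around the critical point~\cite{BS,GLP}, although a suitable initialization
avoids this~\cite{BGZ}. The mean-field Swendsen-Wang dynamics is analyzed
in~\cite{LNNP,GSV,BSo}; at the critical point for $q=2$ its mixing time is
$\Theta(n^{1/4})$~\cite{LNNP}.

The critical case $\zeta=q\in(1,2)$ was treated by Blanca, Sinclair and
Zhang~\cite{BSZ}. Their main theorem bounds the mixing time by
$O(\log n\cdot\log\log n)$. They remark that their method allows $\log\log n$
to be replaced by any function tending to infinity, and they state
$\Theta(\log n)$ as the conjectured truth. We know of no other proof of their
theorem. We give a much shorter one, which also removes the extra factor.

\begin{theorem}\label{thm:main}
Fix $q\in(1,2)$ and let $p=q/n$. Then the CM dynamics on the complete graph
with $n$ vertices has mixing time $O(\log n)$.
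\end{theorem}

The order is optimal, since the mixing time of the mean-field CM dynamics is
$\Omega(\log n)$~\cite{BS}. (The second result of~\cite{BSZ}, a comparison with
the Glauber dynamics, is independent of their main theorem, and we do not
revisit it.)

We end the introduction with a word on techniques. Like~\cite{BS,BSZ}, we use a
coupling in three phases and keep track of the sum of the squares of the
component sizes. The first two phases, which take up most of~\cite{BSZ}, are
handled differently. The burn-in period is analyzed there in several stages, by
following the largest component. Here it follows from one drift inequality that
holds at every configuration. In the second phase, \cite{BSZ} arranges for the
two copies to activate exactly the same number of vertices in $\Theta(\log n)$
consecutive steps. That requires a local limit theorem, couplings of random
walks, and counts of components at many scales. We let the two numbers differ,
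and make the copies leave behind the same \emph{inactive} components instead.
The cost of doing so is a likelihood ratio, which we bound by a direct
computation. The only outside results we use are Harris's inequality and
textbook facts about couplings.

\section{Proof sketch and techniques}\label{sec:sketch}

Throughout, $q\in(1,2)$ is fixed, $n$ is sufficiently large, and all constants
depend only on $q$. We set
\[
p=q/n,\qquad r=1/q\in(1/2,1),\qquad\text{so that}\quad 1/p=rn .
\]
Step $t$ of the dynamics takes $X_{t-1}$ to $X_t$. If it activates $m$
vertices, it replaces the active components by a $G(m,p)$ random graph.

Let $P$ be the transition matrix. The mixing time $\taumix$ is the least $t$
for which $\|P^t(X,\cdot)-\mu\|_{\rm TV}\le1/4$ for all $X$. The quantity
$\max_{X,Y}\|P^t(X,\cdot)-P^t(Y,\cdot)\|_{\rm TV}$ bounds this distance and is
submultiplicative in $t$~\cite[Section~4.4]{LP}. Hence, if for all $X,Y$ the laws
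$P^t(X,\cdot)$ and $P^t(Y,\cdot)$ can be coupled to agree with probability at
least $\delta$, then $\taumix=O(t/\delta)$.

For a graph $G$, possibly with no vertices, let $|G|$ be its number of vertices
and let
\[
\cR(G)=\sum_{\cC}|\cC|^2,
\]
where $\cC$ runs over the components of $G$. Adding edges cannot decrease
$\cR$. If each component is selected independently with probability $s$, then
the number of selected vertices has
\begin{equation}\label{eq:var}
\text{mean } s|G|\qquad\text{and variance } s(1-s)\cR(G).
\end{equation}
We write $x_+=\max\{x,0\}$, and $\sqcup$ for the disjoint union of graphs.

The coupling of two copies $\{X_t\}$, $\{Y_t\}$ has three phases, each of
$O(\log n)$ steps:
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item a burn-in period, after which $\E\cR(X_t)$ and $\E\cR(Y_t)$ stay
$O(n^{4/3})$;
\item a coupling that makes the two configurations isomorphic with probability
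$\Omega(1)$;
\item a coupling that makes isomorphic configurations equal.
\end{enumerate}

\subsection{The burn-in period}

The first phase rests on the following drift inequality, proved in
Section~\ref{sec:burn}.

\begin{lemma}\label{lem:drift}
There are constants $\alpha\in(0,1)$ and $C_0$ such that, for every
configuration $X_t$,
\[
\E[\cR(X_{t+1})\mid X_t]\le\alpha\,\cR(X_t)+C_0n^{4/3}.
\]
\end{lemma}

Iterating gives $\E\cR(X_t)\le\alpha^tn^2+C_0n^{4/3}/(1-\alpha)$. Put
$B=1+C_0/(1-\alpha)$. Then there is a time $t_0=O(\log n)$ such that, from any
initial configuration,
\begin{equation}\label{eq:burn}
\E\cR(X_t)\le Bn^{4/3}\qquad\text{for all }t\ge t_0 .
\end{equation}

\subsection{Coupling to isomorphic configurations}

Sample a $G(m,p)$ random graph and activate each of its components
independently with probability $r$. Let $\nu_m$ be the law of the union of the
\emph{inactive} components, viewed as an unlabeled graph. In the dynamics, $m$
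is typically within $O(n^{2/3})$ of $rn$, and the number of these $m$ vertices
that are activated again is within $O(n^{2/3})$ of $r^2n$. Our key lemma says
that in this range $\nu_m$ depends very weakly on $m$.

\begin{lemma}\label{lem:ratio}
There is a constant $C_1$ with the following property. Let
$n^{2/3}\le D\le n^{3/4}$. If an integer $m$ and an unlabeled graph $F$ satisfy
$|m-rn|\le D$ and $\big|m-|F|-r^2n\big|\le D$, then
\[
\left|\log\frac{\nu_{m+1}(F)}{\nu_m(F)}\right|\le\frac{C_1D^2}{n^2}.
\]
\end{lemma}

So for typical $F$, changing $m$ by $d$ multiplies $\nu_m(F)$ by
$\exp(O(|d|/n^{2/3}))$. Now suppose that the two copies create the same inactive
components in every step. Then the difference $d_t$ between their numbers of
active vertices is due only to initial components that have never been
activated. These disappear at a geometric rate, so
$\sum_t|d_t|=O(n^{2/3})$ with constant probability, and the likelihood ratio of
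the whole trajectory is bounded. This leads to the next theorem, which is proved
together with Lemma~\ref{lem:ratio} in Section~\ref{sec:iso}.

\begin{theorem}\label{thm:iso}
Let $\{X_t\}$ and $\{Y_t\}$ be copies of the CM dynamics, with possibly random
initial states, such that $\E\cR(X_t)\le Bn^{4/3}$ and $\E\cR(Y_t)\le Bn^{4/3}$
for all $t\ge0$. Let $T=\lceil2\log_2n\rceil$. Then the laws of $X_T$ and $Y_T$
can be coupled so that the two graphs are isomorphic with probability at least
a constant $\delta>0$.
\end{theorem}

\subsection{Coupling to the same configuration}

The last phase is a version of \cite[Lemma~24]{BS}. We include the proof, which
is short when $r>1/2$.

\begin{lemma}\label{lem:same}
If $X_0$ and $Y_0$ are isomorphic, there is a coupling of the CM steps under
which $\Pr[X_t\ne Y_t]\le n(2-2r)^t$ for all $t$.
\end{lemma}

\begin{proof}
We maintain a permutation $\sigma_t$ of $V$ that is an isomorphism from $X_t$ to
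$Y_t$. Use the same activation coin for each component $\cC$ of $X_t$ and for
its image $\sigma_t(\cC)$. The active sets are then $A$ and $A'=\sigma_t(A)$.
Let $\sigma_{t+1}$ agree with $\sigma_t$ outside $A$, fix $A\cap A'$ pointwise,
and map $A\setminus A'$ bijectively onto $A'\setminus A$. Resample the edges
within $A$ and copy them to $A'$ using $\sigma_{t+1}$. Then $\sigma_{t+1}$ is
an isomorphism from $X_{t+1}$ to $Y_{t+1}$.

A fixed point of $\sigma_t$ lies either outside $A$ or in $A\cap A'$, so it
stays fixed. Given the past, any vertex lies in $A\cap A'$ with probability at
least $2r-1$. By a union bound over the vertices, $\sigma_t$ fails to be the
identity with probability at most $n(2-2r)^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start two copies from arbitrary configurations. By~\eqref{eq:burn},
Theorem~\ref{thm:iso} applies to $\{X_{t_0+t}\}$ and $\{Y_{t_0+t}\}$. So we can
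couple $X_{t_0+T}$ and $Y_{t_0+T}$ to be isomorphic with probability at least
$\delta$. When they are, we continue with the coupling of Lemma~\ref{lem:same},
and otherwise we continue independently. Since $2-2r<1$, after $O(\log n)$
further steps the copies are equal with probability at least $\delta/2$. Hence
$\taumix=O(\log n)$.
\end{proof}

\section{A random graph estimate}\label{sec:rg}

We need just one estimate for random graphs. Bounds of the same form with larger
or unspecified constants are known~\cite{BCHSS,JW}, but to cover all $q<2$ we
need the sharp leading constant $4$. The proof marks vertices at random, as
in~\cite{BCHSS}. Identity~\eqref{eq:wald} below is a form of Wald's identity for
epidemics~\cite{Ball}.

\begin{lemma}\label{lem:rg}
Let $m\ge1$ and $\rho=1-e^{-\lambda}$, where $0<\lambda\le2/m$. If
$G\sim G(m,\rho)$, then
\[
\E\cR(G)\le4\big((m-1/\rho)_++2m^{2/3}\big)^2 .
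\]
\end{lemma}

\begin{proof}
Since $\lambda\le\rho/(1-\rho)$, we have $1/\lambda\ge1/\rho-1$. So it is enough
to prove
\begin{equation}\label{eq:goal}
\E\cR(G)\le\big(2(m-1/\lambda)_++2m^{2/3}\big)^2 .
\end{equation}
If $\lambda<1/m$, raising $\lambda$ to $1/m$ leaves the right side unchanged and
cannot decrease the left side. We may therefore assume that
$a:=\lambda m\in[1,2]$.

Let $h=m^{-2/3}$ and mark each vertex independently with probability
$1-e^{-h}$. Let $U$ be the set of vertices whose component contains a marked
vertex, and let $K=|U|$. Because $(1-e^{-z})(1+1/z)\ge1$ for $z>0$,
\begin{equation}\label{eq:RK}
\E\big[K^2+K/h\mid G\big]\;\ge\;
\sum_{\cC}\big(1-e^{-h|\cC|}\big)\big(|\cC|^2+|\cC|/h\big)\;\ge\;\cR(G).
\end{equation}

For a fixed set $U_0$, the event $\{U=U_0\}$ does not depend on the edges with
both endpoints outside $U_0$. Hence, given $U$, the graph $G-U$ is a
$G(m-K,\rho)$ random graph. Its isolated vertices are exactly the unmarked
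isolated vertices of $G$. Computing their expected number in two ways gives
$\E[(m-K)e^{-\lambda(m-K-1)}]=me^{-h}e^{-\lambda(m-1)}$, that is,
\begin{equation}\label{eq:wald}
\E\psi(K/m)=e^{-h},\qquad\text{where}\quad
\psi(z)=(1-z)e^{az}=1+(a-1)z-\sum_{j\ge2}\frac{(j-a)a^{j-1}}{j!}\,z^j .
\end{equation}

Let $s=\sqrt{\E[K^2]}/m$. By Jensen's inequality, $\E[K/m]\le s$ and
$\E[(K/m)^j]\ge s^j$ for $j\ge2$. Since $1\le a\le2$, the series
in~\eqref{eq:wald} shows that $e^{-h}\le\psi(s)$. Thus $s<1$ and
\[
\frac{s}{1-s/2}=\sum_{j\ge1}\frac{s^j}{2^{j-1}}\le-\log(1-s)\le as+h .
\]
Multiplying by $1-s/2$ gives $s\le as-as^2/2+h$. Hence $s^2\le2(1-1/a)s+2h$, and
so $s\le2(1-1/a)+\sqrt{2h}$. Equivalently,
\[
ms\le2(m-1/\lambda)+\sqrt2\,m^{2/3}.
\]
By~\eqref{eq:RK}, $\E\cR(G)\le(ms)^2+m^{2/3}\cdot ms\le(ms+m^{2/3}/2)^2$. Since
$\sqrt2+1/2<2$, this proves~\eqref{eq:goal}.
\end{proof}

\section{The burn-in period: proofs}\label{sec:burn}

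Only \emph{upward} fluctuations in the number of active vertices contribute to
the main term of Lemma~\ref{lem:rg}. When $r\ge1/2$ they account for at most
half of the variance. We show this by the classical device of replacing one
summand at a time; see~\cite{Pinelis} for related inequalities.

\begin{lemma}\label{lem:skew}
Let $S=\sum_ic_i(\xi_i-r)$ be a finite sum, where the $c_i$ are positive and the
$\xi_i$ are independent Bernoulli variables with mean $r\in[1/2,1)$. Then
$\E[S_+^2]\le\frac12\E[S^2]$.
\end{lemma}

\begin{proof}
Let $f(x)=x_+^2$. As $f'$ is convex, for each $x$ the quantity
\[
\frac{f(x+w)-f(x-w)}{w}=\int_0^1\big(f'(x+\theta w)+f'(x-\theta w)\big)\,d\theta
\]
is non-decreasing in $w>0$. Comparing $w=c_i(1-r)$ with $w=c_ir$ and
rearranging, we get
\[
rf\big(x+c_i(1-r)\big)+(1-r)f(x-c_ir)\;\le\;
rf\big(x-c_i(1-r)\big)+(1-r)f(x+c_ir).
\]
This says that $\E f(x+c_i(\xi_i-r))\le\E f(x-c_i(\xi_i-r))$. Reverse the signs
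of the summands of $S$ one at a time, conditioning each time on the other
summands. We obtain $\E f(S)\le\E f(-S)$, and the lemma follows because
$f(S)+f(-S)=S^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Condition on $X_t$, and write $R=\cR(X_t)$. The inactive components contribute
$(1-r)R$ to $\E\cR(X_{t+1})$. The number of active vertices is $1/p+S$, where
$S$ is as in Lemma~\ref{lem:skew} and the $c_i$ are the component sizes of
$X_t$. By that lemma and~\eqref{eq:var}, $\E[S_+^2]\le r(1-r)R/2$.

Since $-n\log(1-p)\to q<2$, Lemma~\ref{lem:rg} applies to $G(m,p)$ for every
$1\le m\le n$. Therefore, for any $\eta>0$,
\begin{align*}
\E\cR(X_{t+1})&\le(1-r)R+4\E\big[(S_++2n^{2/3})^2\big]\\
&\le(1-r)R+4(1+\eta)\E[S_+^2]+16(1+1/\eta)n^{4/3}\\
&\le(1-r)\big(1+2r(1+\eta)\big)R+16(1+1/\eta)n^{4/3}.
\end{align*}
As $\eta\to0$, the coefficient of $R$ tends to $1-r(2r-1)$, which is less than
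$1$ because $r>1/2$. We take $\eta$ to be a sufficiently small constant.
\end{proof}

\begin{remark}
The rate $1-r(2r-1)$ equals $1$ at $q=2$. This is consistent with the power-law
slowdown of the critical Swendsen-Wang dynamics found in~\cite{LNNP}.
\end{remark}

\section{Coupling to isomorphic configurations: proofs}\label{sec:iso}

\subsection{Adding one vertex: proof of Lemma~\ref{lem:ratio}}

We begin with the factorization behind the coloring lemma of Bollob\'as,
Grimmett and Janson~\cite[Lemma~3.1]{BGJ}. It reduces the lemma to estimating
the ratio of two consecutive partition functions.

\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
Let $k=m-|F|$ and $v=p/(1-p)$. Define
\[
Z_k=\sum_Hv^{e(H)}r^{c(H)},
\]
where $H$ runs over all graphs on $\{1,\dots,k\}$. An outcome with inactive part
$F$ is specified by the set of $k$ active vertices, an arbitrary graph on that
set, and a copy of $F$ on its complement. If $\ell(F)$ is the number of copies
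of $F$ on a fixed set of $|F|$ vertices, then
\[
\nu_m(F)=\binom mk(1-p)^{\binom m2}\,Z_k\cdot\ell(F)\,v^{e(F)}(1-r)^{c(F)} .
\]
Consequently,
\begin{equation}\label{eq:ratio1}
\frac{\nu_{m+1}(F)}{\nu_m(F)}=\frac{m+1}{k+1}\,(1-p)^m\,\frac{Z_{k+1}}{Z_k}.
\end{equation}

A graph on $\{1,\dots,k+1\}$ consists of a graph $H$ on $\{1,\dots,k\}$ and the
set $N$ of neighbors of the vertex $k+1$. If $N$ meets $b=b(H,N)$ components of
$H$, the larger graph has $c(H)+1-b$ components. Since $qr=1$,
\[
Z_{k+1}=r\sum_Hv^{e(H)}r^{c(H)}\sum_N(qv)^{|N|}\,r^{|N|-b}.
\]
Define $\rho$ by $\rho/(1-\rho)=qv$, so that $1/\rho=r^2n+1-r$. The last
identity becomes
\begin{equation}\label{eq:ratio2}
\frac{Z_{k+1}}{Z_k}=r\,(1-\rho)^{-k}\,\E\big[r^{|N|-b}\big],
\end{equation}
where $H$ is now random with law $v^{e(H)}r^{c(H)}/Z_k$, and $N$ is independent
of $H$ and contains each vertex independently with probability $\rho$.

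We show that the expectation in~\eqref{eq:ratio2} is close to $1$. We always
have $b\le|N|$, with equality unless two vertices of $N$ lie in the same
component of $H$. A union bound over such pairs gives
\[
1-\rho^2\,\E\cR(H)\;\le\;\E\big[r^{|N|-b}\big]\;\le\;1 .
\]
The density of $H$ with respect to $G(k,\rho)$ is proportional to
$r^{e(H)+c(H)}$, which does not increase when an edge is added. Harris's
inequality~\cite{Harris} states that, under a product measure, a non-decreasing
and a non-increasing function have non-positive covariance. Hence
$\E\cR(H)\le\E\cR(G(k,\rho))$. (This is the usual comparison of a random-cluster
measure with percolation~\cite{Grimmett}.) By hypothesis $|k-1/\rho|\le D+1$. In
particular $k\rho=1+o(1)$, so Lemma~\ref{lem:rg} applies, and it gives
$\E\cR(G(k,\rho))=O(D^2)$ because $D\ge n^{2/3}$. Therefore
\begin{equation}\label{eq:ratio3}
\E\big[r^{|N|-b}\big]=1-O(D^2/n^2).
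\end{equation}

It remains to evaluate the explicit factors. Put $x=m/(rn)$ and $y=k/(r^2n)$,
both of which are $1+O(D/n)$. Up to factors $1+O(1/n)$, the three quantities
$r(m+1)/(k+1)$, $(1-p)^m$ and $(1-\rho)^{-k}$ equal $x/y$, $e^{-x}$ and $e^{y}$,
respectively. So \eqref{eq:ratio1}--\eqref{eq:ratio3} give
\[
\frac{\nu_{m+1}(F)}{\nu_m(F)}
=\frac{xe^{-x}}{ye^{-y}}\,\Big(1+O(1/n)+O(D^2/n^2)\Big).
\]
The derivative of $ze^{-z}$ vanishes at $z=1$, so both $xe^{-x}$ and $ye^{-y}$
equal $e^{-1}+O(D^2/n^2)$. Since $1/n\le D^2/n^2\le n^{-1/2}$, the lemma follows
on taking logarithms.
\end{proof}

\subsection{Comparing trajectories: proof of Theorem~\ref{thm:iso}}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
For $t\ge1$, split $X_t$ into three unions of components:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item the components of $X_0$ not activated in any of the steps $1,\dots,t$,
whose total size we call $u_t$;
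\item the graph $J_t$ formed by all other components that were inactive in step
$t$;
\item the random graph $G_t$ created in step $t$, which has $M_t=n-u_t-|J_t|$
vertices.
\end{itemize}
Let $J_t^-$ and $F_t$ be the parts of $J_t$ and of $G_t$ that are inactive in
step $t+1$. We regard $J_t$, $J_t^-$ and $F_t$ as unlabeled graphs. Then $J_1$
has no vertices and $J_{t+1}=J_t^-\sqcup F_t$, so the \emph{history}
\[
\gamma=(J_t^-,F_t)_{1\le t<T}
\]
determines $J_1,\dots,J_T$.

\medskip\noindent\textbf{The law of the history.}
Toss in advance all the activation coins of the components of $X_0$, and
condition on $X_0$ and on these coins. This determines $u=(u_1,\dots,u_T)$ and
does not affect the other coins or the percolation sub-steps. Given also
everything up to and including the activation sub-step of step $t$, the graphs
$J_t^-$ and $F_t$ are independent, and $F_t$ has law $\nu_{M_t}$. Let
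$\kappa(J,\cdot)$ denote the law of the inactive part of a fixed graph $J$. It
follows that the conditional law of $\gamma$ given $u$ is
\begin{equation}\label{eq:path}
Q_u(\gamma)=\prod_{t=1}^{T-1}\kappa(J_t,J_t^-)\;\nu_{n-u_t-|J_t|}(F_t).
\end{equation}
Define $u'$ and $\gamma'$ in the same way for $\{Y_t\}$. Given $u'$, the history
$\gamma'$ has law $Q_{u'}$.

\medskip\noindent\textbf{The coupling.}
Sample $u$ and $u'$ independently, and then sample $(\gamma,\gamma')$ from an
optimal coupling of $Q_u$ and $Q_{u'}$. Finally, sample $X_T$ and $Y_T$ from
their conditional laws given $(u,\gamma)$ and $(u',\gamma')$, respectively. If
$\gamma=\gamma'$ and $u_T=u'_T=0$, then up to isomorphism both conditional laws
are that of $J_T\sqcup G(n-|J_T|,p)$, and we choose $X_T$ and $Y_T$ to be
isomorphic. Given $u$ and $u'$, the histories agree with probability
$\sum_\gamma\min\{Q_u(\gamma),Q_{u'}(\gamma)\}$. So the coupling succeeds with
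probability at least
\begin{equation}\label{eq:success}
\E\left[\mathbf 1\{u_T=u_T'=0\}\,
\min\Big\{1,\frac{Q_{u'}(\gamma)}{Q_u(\gamma)}\Big\}\right],
\end{equation}
where $(u,\gamma)$ comes from a run of $\{X_t\}$ and $u'$ from an independent
run of $\{Y_t\}$. We work with these independent runs from now on. Let
$d_t=u_t-u'_t$. The factors $\kappa$ in~\eqref{eq:path} cancel, leaving
\begin{equation}\label{eq:LR}
\frac{Q_{u'}(\gamma)}{Q_u(\gamma)}
=\prod_{t=1}^{T-1}\frac{\nu_{M_t+d_t}(F_t)}{\nu_{M_t}(F_t)},
\end{equation}
with the convention that $\nu_m(F)=0$ for $m<|F|$.

\medskip\noindent\textbf{A likely event.}
Let $K_t=M_t-|F_t|$ be the number of vertices of $G_t$ that are active in step
$t+1$. By~\eqref{eq:var},
\[
\E[(M_t-rn)^2]\le\E\cR(X_{t-1})\le Bn^{4/3},\qquad
\E[(K_t-rM_t)^2]\le\E\cR(G_t)\le\E\cR(X_t)\le Bn^{4/3}.
\]
Each initial component survives $t$ steps independently with probability
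$(1-r)^t\le2^{-t}$. By~\eqref{eq:var} again, the independent variables $u_t$ and
$u'_t$ both have mean $(1-r)^tn$ and variance at most $2^{-t}Bn^{4/3}$. Hence
\[
\E[2^td_t^2]\le2Bn^{4/3}\qquad\text{and}\qquad
\Pr[u_T+u'_T\ge1]\le2n2^{-T}\le2/n .
\]
Let $L=\sqrt{32B}$, and let $\mathcal E$ be the event that $u_T=u'_T=0$ and
\[
\max\big\{|M_t-rn|,\ |K_t-rM_t|,\ 2^{t/2}|d_t|\big\}\le Lt\,n^{2/3}
\qquad\text{for all }1\le t<T .
\]
By Chebyshev's inequality and a union bound,
\[
\Pr[\mathcal E]\ge1-\frac2n-\sum_{t\ge1}\frac{4B}{L^2t^2}\ge\frac12 .
\]

\medskip\noindent\textbf{The likelihood ratio.}
Suppose that $\mathcal E$ holds and fix $1\le t<T$. Let $D_t=3Lt\,n^{2/3}$, which
lies in $[n^{2/3},n^{3/4}]$ because $T=O(\log n)$. Every integer $m$ between
$M_t$ and $M_t+d_t$ satisfies $|m-rn|\le D_t$ and
\[
\big|m-|F_t|-r^2n\big|\le|m-M_t|+|K_t-rM_t|+r|M_t-rn|\le D_t .
\]
We can therefore apply Lemma~\ref{lem:ratio} a total of $|d_t|$ times to the
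$t$-th factor of~\eqref{eq:LR}. This gives
\[
\left|\log\frac{Q_{u'}(\gamma)}{Q_u(\gamma)}\right|
\le\sum_{t=1}^{T-1}|d_t|\,\frac{C_1D_t^2}{n^2}
\le9C_1L^3\sum_{t\ge1}t^3\,2^{-t/2}=:C_2,
\]
where $C_2$ is finite and independent of $n$. Hence~\eqref{eq:success} is at
least $\delta:=e^{-C_2}/2$.
\end{proof}

\end{document}
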